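# The exact maximum Betti number of complexes with highly connected links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abu-Fraiha and Meshulam bounded the $(k-1)$-st Betti number of a $k$-complex with complete $(k-1)$-skeleton whose $\ell$-faces have homologically highly connected links. We determine the maximum exactly, for all $k,\ell$, all fields and all sufficiently large numbers of vertices. The main step constructs, whenever the necessary divisibility conditions hold, a complex in which the link of every $\ell$-face is a collapsible hypertree. This proves a corrected form of their conjecture.

## 1. Introduction

Fix $0\le \ell<k$ and a field $\mathbb K$. Call a complex $\Delta_{n-1}^{(k-1)}\subset X\subset\Delta_{n-1}^{(k)}$ *admissible* if $\tilde H_{k-\ell-2}(\operatorname{lk}(X,\tau);\mathbb K)=0$ for every $\ell$-face $\tau$. Let $\beta^*(n,k,\ell)$ be the maximum of $\tilde\beta_{k-1}(X;\mathbb K)$ over admissible $X$.

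### Previous results

Abu-Fraiha and Meshulam [AM] proved
$$\beta^*(n,k,\ell)\le B_{n,k,\ell}:=\frac{\binom{n-1}{\ell}\binom{n-\ell-2}{k-\ell}}{\binom{k+1}{\ell+1}}.$$
An admissible complex attains this bound exactly when the links of all its $\ell$-faces are hypertrees, that is, $\mathbb K$-acyclic. They conjectured that the bound is attained whenever $n$ is large and $B_{n,k,\ell}$ is an integer. To my knowledge, the best results on sharpness are the following.

- For prime $n$, $B_{n,k,\ell}-\beta^*=O(n^{k-1})$ [AM].
- For $\ell=0$ and $k\le3$, equality holds for infinitely many $n$ [AM].
- For $\ell=k-1$, the equality cases are Steiner systems, which exist by Keevash's theorem [K1].
- Terai and Yoshida [TY] had obtained the bound for $\ell=0$ in the language of Buchsbaum rings with linear resolution. They conjectured that every integer from $0$ to the bound occurs, and proved this for $k\le2$ using examples of Hanano.

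Bounds in terms of the spectra of links [HK, L] address a different question.

### New results

Put $\lambda=\binom{n-\ell-2}{k-\ell-1}$. Let $C_\lambda(n,k+1,\ell+1)$ be the covering number: the least size of a multiset of $(k+1)$-subsets of an $n$-set that covers every $(\ell+1)$-set at least $\lambda$ times. For $0\le i\le\ell$ consider the condition
$$\binom{k+1-i}{\ell+1-i}\ \Big|\ \lambda\binom{n-i}{\ell+1-i}.\tag{$D_i$}$$

**Theorem 1.** Let $0\le\ell\le k-2$ and $n\ge n_0(k,\ell)$. The following hold over every field.

**(a)** $\displaystyle \beta^*(n,k,\ell)=\binom{n-1}{k}-C_\lambda(n,k+1,\ell+1)$.

**(b)** If all the conditions $(D_i)$ hold, then $\beta^*(n,k,\ell)=B_{n,k,\ell}$. The value is attained by a complex in which the link of every $\ell$-face is collapsible.

**(c)** Otherwise, $B_{n,k,\ell}-\beta^*(n,k,\ell)=\Theta(n^i)$, where $i$ is the largest index for which $(D_i)$ fails.

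**(d)** $\displaystyle\beta^*(n,k,0)=\Big\lfloor\frac1{k+1}\binom{n-2}{k}\Big\rfloor$.

In the remaining case $\ell=k-1$, part (a) is elementary and part (b) is Keevash's theorem.

Integrality of $B_{n,k,\ell}$ is only the condition $(D_0)$, so the conjecture of [AM] is false as stated. For example, let $(k,\ell)=(4,1)$ and $40\mid n$. Then $(D_0)$ holds, but $(n-1)\lambda\equiv2\pmod 4$, so $(D_1)$ fails. Theorem 1 proves the corrected conjecture, and it improves the upper bound optimally for every other large $n$.

We also obtain the conjecture of Terai and Yoshida in large codimension, in the case where the initial degree equals the Krull dimension.

**Corollary 2.** Let $k\ge2$, $n\ge n_0(k)$, and let $h$ be an integer with $0\le h\le\frac1{k+1}\binom{n-2}k$. There is a $k$-dimensional Buchsbaum complex on $n$ vertices with $\tilde\beta_{k-1}=h$ whose Stanley–Reisner ideal has a $(k+1)$-linear resolution.

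### Method

We certify collapsibility by acyclic matchings, as in discrete Morse theory [F], and build the matchings in all links at once. The plan of reserving an absorber, covering almost everything and absorbing the remainder follows the existence proofs for designs [K1, K2, GKLO, DP]. The new difficulty is that acyclicity is a global constraint. The main new ingredients are an acyclic completion lemma (Section 3) and a layered assembly (Section 7). Other borrowed ideas are credited where they occur.

## 2. Reduction to a covering theorem

From now on
$$q=k+1,\qquad t=\ell+1,\qquad d=k-t\ge1,\qquad K=\binom qt,\qquad V=\mathbb Z_n.$$
Thus $\lambda=\binom{n-t-1}{d}$ and $B_{n,k,\ell}=\binom{n-1}k-\lambda\binom nt/K$. Implicit constants depend only on $k,\ell$, and $n$ is large. We write $A+x$ and $A-x$ for adding and deleting an element. "Whp" means with probability $1-o(1)$.

### 2.1 Quoted results

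Besides Chernoff's inequality and Farkas' lemma, the proof of Theorem 1 uses four results.

**Integral designs** (Graver–Jurkat [GJ], Wilson [W1]). Let $s<q$ and $|U|\ge q+s$. A vector $c\in\mathbb Z^{\binom Us}$ is an integer combination of the indicators of the families $\binom Qs$, $Q\in\binom Uq$, if and only if
$$\binom{q-|I|}{s-|I|}\ \Big|\ \sum_{e\supset I}c(e)\qquad\text{for all }I\subset U,\ |I|\le s.\tag{1}$$

**Pseudorandom matchings** (Ehard–Glock–Joos [EGJ, Theorem 1.2], with $\delta=1/2$). Let $\varepsilon_0=1/(100q^2)$ and let $\Delta$ be large. Let $\mathcal H$ be a $q$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\varepsilon_0^2})$ edges. Suppose we are given at most $\exp(\Delta^{\varepsilon_0^2})$ nonnegative edge weightings $\omega$, each with $\omega(\mathcal H)\ge\Delta^{3/2}\max\omega$. Then some matching $\mathcal M$ satisfies $\omega(\mathcal M)=(1\pm\Delta^{-\varepsilon_0})\omega(\mathcal H)/\Delta$ for all of them.

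**Superconcentrators** (Valiant; Pippenger [P]). For every $N$ there is an acyclic digraph with $N$ inputs (sources), $N$ outputs (sinks) and $O(N)$ arcs, in which any $j$ inputs can be joined to any $j$ outputs by $j$ vertex-disjoint paths. Replacing the in-arcs and out-arcs at each vertex by binary trees, we may assume bounded degrees and $O(N)$ vertices.

**Noetherianity** (Church–Ellenberg–Farb–Nagpal [CEFN]). A submodule of a finitely generated FI-module over $\mathbb Z$ is finitely generated. This is used only for the upper estimate in Theorem 1(c).

For a $q$-set $Q\subset V$, let $\chi_Q\in\mathbb Z^{\binom Vt}$ be the indicator of $\binom Qt$. Let $\Lambda$ be the lattice generated by these vectors, and put $\kappa=\prod_{i=0}^t\binom{q-i}{t-i}$. By (1), whenever a $t$-set $\tau$ lies in a $(q+t)$-set $D$,
$$\kappa\mathbf 1_\tau\text{ is a combination of the }\chi_Q,\ Q\subset D,\text{ with bounded integer coefficients.}\tag{2}$$

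### 2.2 Flags and cells

A *ridge* is a $k$-set. A *flag* is a pair $(\tau,\rho)$, where $\rho$ is a ridge and $\tau\in\binom\rho t$. We say that this flag lies *on* $\rho$ and *over* $\tau$.

A *cell* is a $q$-set $\sigma$ together with a choice, for each $\tau\in\binom\sigma t$, of one of the $d+1$ flags $(\tau,\rho)$ with $\rho\subset\sigma$. The cell *covers* the $K$ chosen flags. The chosen flag over $\tau$ *depends on* the other $d$ flags $(\tau,\rho')$ with $\rho'\subset\sigma$.

A family of cells defines a digraph on flags, with arcs from each covered flag to the flags on which it depends. The family is *acyclic* if this digraph has no directed cycle or loop. A *packing* is an acyclic family that covers no flag twice. A ridge is *live* if some flag on it is covered. A *hole* is an uncovered flag on a live ridge.

Call a $(t+1)$-subset of $V$ *special* if its sum lies in $\{0,\dots,t\}$. Every $t$-set lies in at least one and at most $t+1$ special sets. For each $t$-set $\tau$, fix an *apex* $a(\tau)\notin\tau$ such that $\tau+a(\tau)$ is special. A flag $(\tau,\rho)$ is an *apex flag* if $a(\tau)\in\rho$. There are exactly $\lambda$ non-apex flags over each $\tau$.

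**Theorem 3.** Let $n$ be large, and let $g:\binom Vt\to\{0,\dots,\kappa-1\}$ satisfy $\lambda\mathbf 1+g\in\Lambda$. There is an acyclic family of cells on $V$ that covers every non-apex flag and in which each $t$-set $\tau$ lies in exactly $\lambda+g(\tau)$ cells, counted with multiplicity.

### 2.3 Proof of Theorem 1 from Theorem 3

Let $\gamma$ be the minimum of $\sum_\tau g(\tau)$ over nonnegative integer vectors $g$ with $\lambda\mathbf 1+g\in\Lambda$. By (2), the minimum exists and a minimizer has all entries below $\kappa$. Put $F=(\lambda\binom nt+\gamma)/K$. Clearly $C_\lambda(n,q,t)\ge F$.

*Upper bound.* Let $X$ be admissible, and suppose that a $k$-face $\sigma$ lies in the support of a $k$-cycle $z$. For each $t$-set $\tau\subset\sigma$, the terms of $z$ containing $\tau$ give a $d$-cycle of $\operatorname{lk}(X,\tau)$ through $\sigma\setminus\tau$. Deleting $\sigma$ therefore preserves both admissibility and $\tilde\beta_{k-1}$, as in [AM].

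So we may assume $\tilde H_k(X)=0$, which gives $\tilde\beta_{k-1}(X)=\binom{n-1}k-f_k(X)$. The space of $(d-1)$-cycles of each link has dimension $\lambda$, so each $t$-set lies in at least $\lambda$ faces of dimension $k$. Hence
$$\beta^*\le\binom{n-1}k-C_\lambda(n,q,t)\le\binom{n-1}k-F.\tag{3}$$

*Lower bound.* Apply Theorem 3 to a minimizer $g$. Let $X$ consist of the complete $(k-1)$-skeleton and the vertex sets of the cells.

Fix $\tau$. For each non-apex flag $(\tau,\rho)$ choose a cell $\sigma_\rho$ covering it. Let $L\subset\operatorname{lk}(X,\tau)$ consist of the complete $(d-1)$-skeleton and the faces $\sigma_\rho\setminus\tau$. Order these flags so that each precedes those on which it depends, and remove the pairs $(\rho\setminus\tau,\ \sigma_\rho\setminus\tau)$ in this order.

Each removal is an elementary collapse. Indeed, if $\rho\subset\sigma_{\rho'}$ and $\rho'\ne\rho$, then $(\tau,\rho')$ depends on $(\tau,\rho)$, so its pair was removed earlier. What remains at the end is a cone with apex $a(\tau)$. Thus $L$ is collapsible. The link is obtained from $L$ by adding $d$-faces, so $X$ is admissible over every field.

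Since $\tilde\beta_{k-1}(X)\ge\binom{n-1}k-F$, equality holds throughout (3). This proves (a), and it gives
$$\beta^*=B_{n,k,\ell}-\gamma/K.$$

If all $(D_i)$ hold, then $g=0$ by (1), and $L$ is the whole link. This proves (b). If $t=1$, then $\Lambda$ consists of the vectors whose sum is divisible by $q=K$. This proves (d).

For (c), the failure of $(D_i)$ forces every $i$-set to lie in a member of the support of $g$. Hence $\gamma\ge\binom ni/\binom ti$.

Conversely, let $\Lambda_i(U)\subset\mathbb Z^{\binom Ut}$ be defined by the conditions (1) with $s=t$ and $|I|>i$. These conditions are preserved by injections of vertex sets, so $\Lambda_i$ is an FI-submodule of $U\mapsto\mathbb Z^{\binom Ut}$. By noetherianity, $\Lambda_i(V)$ is generated by vectors of bounded support. By (1), the group $\Lambda_i(V)/\Lambda$ has order $2^{O(n^i)}$, so $O(n^i)$ of these vectors generate it. Thus $-\lambda\mathbf 1\in\Lambda_i(V)$ is congruent modulo $\Lambda$ to a vector with $O(n^i)$ nonzero entries. Reducing the entries modulo $\kappa$ gives $\gamma=O(n^i)$. ∎

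**Proof of Corollary 2.** Take an extremal complex for $\ell=0$ with $\tilde H_k=0$. Add $k$-faces one at a time, each lowering $\tilde\beta_{k-1}$, until $\tilde\beta_{k-1}=h$. The result $X$ is admissible and has $\tilde H_k(X)=0$. Its nonempty induced subcomplexes have reduced homology only in degree $k-1$, so the resolution is linear by Hochster's formula.

Suppose a complex $Y$ has complete $(j-1)$-skeleton and $\tilde H_{j-1}(Y)=0$. Let $z$ be a $(j-2)$-cycle in the link of a vertex $v$, and write $z=\partial c$ with $c$ avoiding $v$. The cycle $v*z-c$ bounds in $Y$. Taking the terms containing $v$ shows that $z$ bounds in the link. Iterating from the vertex links of $X$, we see that $X$ is pure and that links of nonempty faces have homology only in the top degree. So $X$ is Buchsbaum. ∎

The rest of the paper proves Theorem 3.

## 3. The completion lemma

We use one kind of cell repeatedly. Let $(\tau,\rho)$ be a flag, order $\tau=\{y_1,\dots,y_t\}$, and let $\sigma=\rho+x$. The corresponding *plug* covers $(\tau,\rho)$. For each $\tau'\ne\tau$ it covers $(\tau',\sigma-y_i)$, where $i$ is least with $y_i\notin\tau'$.

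We call $\rho$ the *front* of the plug, the ridges $\sigma-y_i$ its *sides*, and the other $d$ ridges its *backs*. The plug covers every flag on its first side $\sigma-y_1$ and no flag on a back. Its front flag $(\tau,\rho)$ depends only on flags on backs.

**Lemma 4.** Let $T$ be a packing on a finite set $W$. There is a finite family $T'$ of cells, on $W$ and some new vertices, such that:

1. $T\cup T'$ is a packing without holes;
2. every ridge of a cell of $T'$ that is contained in $W$ is live in $T$;
3. in $T\cup T'$, each hole of $T$ depends only on flags on ridges that are not live.

**Proof.** We first solve the problem with abstract gluings.

A *tile* is a finite set carrying a family of cells. A *scheme* is a finite collection of disjoint tiles, a partition of all their $k$-subsets into *classes*, and a bijection of each $k$-subset with $[k]$. The bijections identify the flags on the members of a class. We treat each class as one ridge, so the terminology of Section 2.2 applies to schemes.

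In Steps 1–4 every tile is a single cell. Certain plugs, whose fronts and backs are singleton classes, are designated as *outlets*. Flags on the front of an outlet are not counted as holes.

**Step 1. There is a scheme, not necessarily acyclic, with at least one outlet, no holes, and no flag covered twice.**

The *block* of a cell on a ridge $\rho$ is the set of $\tau$ for which the cell covers $(\tau,\rho)$. Consider the real vector space whose basis is the set of isomorphism types $[B]$ of nonempty families $B\subset\binom{[k]}t$. Put $[\emptyset]=0$. For a cell $c$, let $v(c)$ be the sum of the types of its $q$ blocks. For a partition $\pi$ of $\binom{[k]}t$, let $v(\pi)$ be the sum of the types of its parts.

We claim that the vectors $v(c)$ and $-v(\pi)$ generate the whole space as a cone. By Farkas' lemma it suffices to show that a linear functional $\phi$ with $\phi(v(c))\ge0\ge\phi(v(\pi))$ for all $c,\pi$ is zero.

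Let $B$ contain each $t$-set independently with probability $1/(d+1)$, and put $\mu=\mathbb E\,\phi([B])$. Each block of a uniformly random cell is distributed as $B$, so $q\mu\ge0$. The same is true of each colour class of a random $(d+1)$-colouring of $\binom{[k]}t$, so $(d+1)\mu\le0$. Thus $\mu=0$, and consequently $\phi(v(c))=0$ for every cell $c$.

Now let $\tau\in B\subset\binom\rho t$, $\sigma=\rho+x$ and $z\in\rho\setminus\tau$. Every $t$-subset of $\sigma$ other than $\tau$ omits a vertex outside $\{x,z\}$. So some cell on $\sigma$ has block $B$ on $\rho$ and the empty block on $\sigma-z$. Moving $\tau$ from the first of these blocks to the second gives
$$\phi([B])=\phi([B-\tau])+\phi([\{\tau\}]).$$
Hence $\phi([B])=\alpha|B|$ for a constant $\alpha$, and $\alpha K=\phi(v(c))=0$. This proves the claim.

Let $v_0$ be the sum of the types of the side blocks of a plug. All the vectors are rational, so for some integer $s\ge1$ there is a relation
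$$sv_0+\sum_i v(c_i)=\sum_jv(\pi_j).$$
Take $s$ plugs as outlets, together with the cells $c_i$. Match their nonempty blocks, other than the fronts of the outlets, bijectively with isomorphic parts of the $\pi_j$. Form one class for each $\pi_j$, using these isomorphisms, and leave all other ridges as singletons. This is the required scheme.

**Step 2. For every large $M$ there is a scheme that is a packing, with at least $(M-1)^K$ outlets and $O(M^{K-1})$ holes.**

This step resembles spatial coupling in coding theory [KRU]. Replace each cell $\sigma$ by $M^K$ copies, indexed by the maps $L:\binom\sigma t\to\mathbb Z_M$. In copy $L$, label the covered flag over $\tau$ by $L(\tau)$ and the other flags over $\tau$ by $L(\tau)-1$.

For any ridge of a cell, every labelling of its flags occurs in exactly $M^{K-\binom kt}$ copies. We can therefore split the copies of the members of each old class into new classes, each containing one copy of every member, with agreeing labels. There are still no holes and no flag is covered twice.

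Delete the $O(M^{K-1})$ cells for which some $L(\tau)$ is zero. Labels, read in $\{0,\dots,M-1\}$, now decrease along every arc, so the scheme is acyclic.

**Step 3. Moving the holes.**

Call a flag *tainted* if a directed path, possibly of length zero, leads from it to a flag covered by a cell of Step 2. Uncovered flags are untainted.

Suppose a class $\rho$ carries a hole $(\tau,\rho)$ and a tainted flag $(\tau^*,\rho)$. Attach a new plug by its front so that it covers the hole, choosing $y_1\in\tau\setminus\tau^*$. Its other ridges are new singleton classes.

The former hole depends only on flags on the backs, which will never be live. So the scheme remains a packing, and no old flag changes its taint status. A flag over $\tau'$ on a new side is tainted only if the new plug covers it, $\tau'\subset\rho$, and $(\tau',\rho)$ is tainted. The flag over $\tau^*$ is covered on the first side, which has no holes. Thus every new side with holes has fewer tainted flags than $\rho$.

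Repeating this operation therefore terminates, after $O(1)$ operations for each original hole. There are now $O(M^{K-1})$ holes, all on classes without tainted flags.

**Step 4. Filling the holes.**

For each hole take a separate outlet. Add its front to the class of the hole so that it covers the hole, and cease to call it an outlet. For large $M$, some number $s'\ge1$ of outlets remain.

No cycle is created. Before the gluing, the untainted flags form a set closed under dependence, and this set contains all flags on the classes being filled. The only new arcs out of this set's members go to flags on backs, which are untainted sinks. The other flags acquire no new arcs among themselves.

If $T$ has no holes, the lemma is trivial, so suppose it has $u\ge1$ holes. Take $s'$ copies of the tile $(W,T)$, with singleton classes, and $u$ copies of our scheme. Use the $us'$ outlets to fill the holes of the copies of $T$. Each filled hole depends only on flags on backs. We obtain a scheme that is a packing with no holes and no outlets.

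**Step 5. Realizing the scheme on a vertex set.**

We adapt the block-spreading idea of Wilson [W2] and Blanchard [B].

Pad all tiles with isolated vertices to a common size $N$, making the new $k$-subsets singleton classes. Replace each tile by $N!$ copies, one for each bijection of its vertex set with $[N]$. For each member of a class, every injection $[k]\to[N]$ is induced by exactly $(N-k)!$ copies. Split into classes as in Step 2. We may thus assume that every tile is a copy of $[N]$, and that all members of a class are copies of the same $b\in\binom{[N]}k$, identified by the identity.

Choose a prime $p$ larger than the number of classes, and give the classes distinct values $c_E\in\mathbb F_p$. For a finite extension $\mathbb F$ of $\mathbb F_p$ and distinct $\alpha_1,\dots,\alpha_N\in\mathbb F$, define
$$L_b(x)=\operatorname{Tr}_{\mathbb F/\mathbb F_p}\sum_{v\in b}\frac{x_v}{\prod_{w\in b-v}(\alpha_v-\alpha_w)}\qquad(x\in\mathbb F^N).$$
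This is the trace of the coefficient of degree $k-1$ in the polynomial interpolating the points $(\alpha_v,x_v)$, $v\in b$.

We can make the $L_b$ linearly independent over $\mathbb F_p$. For fixed $v$, the rational functions $\prod_{w\in b-v}(\alpha_v-\alpha_w)^{-1}$, $b\ni v$, are distinct monomials in algebraically independent elements. They have only finitely many nontrivial $\mathbb F_p$-linear combinations. Choose distinct $\alpha_v\in\overline{\mathbb F}_p$ at which none of these combinations vanishes, for any $v$, and let $\mathbb F$ be the field they generate. Independence follows from nondegeneracy of the trace.

Hence for each tile $U$ there is $x^U\in\mathbb F^N$ such that, for every $b$, $L_b(x^U)$ is the value of the class containing the copy of $b$ in $U$. Let $\mathcal P$ be the set of polynomials over $\mathbb F$ of degree less than $k$ whose coefficient of degree $k-1$ has trace zero. For each $P\in\mathcal P$, embed $U$ in $[N]\times\mathbb F$ by
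$$v\mapsto\big(v,\ x^U_v+P(\alpha_v)\big).$$

Let $E$ be a class lying over $b$. By interpolation, as $P$ varies, each member of $E$ is mapped exactly once onto each set $\{(v,y_v):v\in b\}$ with $L_b(y)=c_E$. Different classes give different sets. So each resulting flag is covered exactly as often as the corresponding flag of the scheme, and arcs project to arcs. The embedded cells therefore form a packing without holes.

Identify $(W,T)$ with one of its embedded copies, and let $T'$ consist of all other cells. The non-live $k$-subsets of $W$ come from singleton classes, which gives (2). The backs of the outlets also come from singleton classes, which gives (3). ∎

## 4. Switches

A switch covers $K$ prescribed flags when it is on, and none of them when it is off.

**Lemma 5.** Let $Q$ be a $q$-set. For each $\tau\in\binom Qt$ let $f_\tau=(\tau,\rho_\tau)$ be a flag, called a *terminal*, and put $W=\bigcup_\tau\rho_\tau$. There are packings $A^{\rm off}$ and $A^{\rm on}$ on $W$ and $O(1)$ new vertices, and a set $\mathcal O$ of *owned* ridges, such that:

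1. $A^{\rm off}$ covers exactly the flags on $\mathcal O$, and $A^{\rm on}$ covers exactly these flags and the terminals;
2. every cell of either packing meets $W$ in a subset of some $\rho_\tau$, and every owned ridge contains a new vertex;
3. in $A^{\rm on}$, no directed path of positive length leads from a terminal to a flag on any $\rho_\tau$.

**Proof.** We start with a standard polynomial trade (compare [K2]). Fix $q$ points of a finite field, and identify polynomials with their graphs over these points. Call a $t$-set *transversal* if its first coordinates are distinct. The polynomials of degree less than $t$ contain every transversal $t$-set exactly once. So do the monic polynomials of degree $t$. Two different graphs from these families share at most $t<k$ vertices.

Identify $Q$ with the zero polynomial, and regard all other vertices as new. Let $\mathcal Q^0$ be the family of nonzero polynomials of degree less than $t$, and $\mathcal Q^1$ the monic family. Make their members into cells arbitrarily.

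For each transversal $\tau$, let $v_\tau$ be the flag over $\tau$ covered by $\mathcal Q^1$. Let $u_\tau=f_\tau$ if $\tau\subset Q$, and otherwise let $u_\tau$ be the flag over $\tau$ covered by $\mathcal Q^0$. Form a sequence of $3d+1$ distinct vertices:

- first, the $d$ vertices outside $\tau$ of the ridge of $u_\tau$;
- then $d+1$ fresh vertices, used only for this $\tau$;
- finally, the $d$ vertices outside $\tau$ of the ridge of $v_\tau$.

Let $\eta_0,\dots,\eta_{2d+1}$ be the successive intervals of length $d$ in this sequence. The *chain flags* $g_i=(\tau,\tau\cup\eta_i)$ run from $u_\tau$ to $v_\tau$. For $1\le i\le2d+1$ put $\sigma_i=\tau\cup\eta_{i-1}\cup\eta_i$. Fix an order on $\tau$, and define two states.

- **Off:** use $\mathcal Q^0$, and make every $\sigma_i$ a plug with front flag $g_i$.
- **On:** use $\mathcal Q^1$, and make every $\sigma_i$ a plug with front flag $g_{i-1}$.

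A side of $\sigma_i$ contains the whole interval $\eta_{i-1}\cup\eta_i$, which includes a fresh vertex. So it lies in no other cell of the same state. The flags covered on sides are the same in both states. The on state covers every chain flag once. The off state does the same, except that it omits the terminals. Every ridge that is live in the off state contains a new vertex.

Partition the off cells into groups. For each $Q'\in\mathcal Q^1$, the last plugs of the $K$ chains ending in $Q'$ form one group. Every other cell is a group by itself. No ridge is live in two groups, and the vertex set of each group meets $W$ inside a single $\rho_\tau$. Each group is a packing: in a group of plugs, nothing depends on a covered side flag, and the front flags depend only on flags that the group does not cover.

Apply Lemma 4 to each group on its own vertex set, using disjoint sets of new vertices. Add all the resulting cells to both states. This defines $A^{\rm off}$ and $A^{\rm on}$. Let $\mathcal O$ be the set of live ridges of $A^{\rm off}$. Properties (1) and (2) follow from Lemma 4(1) and (2).

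For acyclicity in either state, arrange the flags in five layers, from bottom to top:

- uncovered flags;
- the filled holes of the groups;
- covered chain flags;
- the side flags covered by the $\sigma_i$;
- the other flags covered by the completions.

By Lemma 4(3), the second layer depends only on the first. A chain flag depends on lower layers and on at most one neighbour in its chain, always in the same direction. The fourth layer depends only on lower layers. Flags in the top layer lie on ridges containing a vertex private to one completion. So arcs within that layer stay inside one completed group, which is acyclic. Thus both states are packings.

In the on state, a path from a terminal follows its chain, may then visit a filled hole, and can then only end at an uncovered flag. After the first flag, all the ridges involved contain new vertices. This proves (3).

There are only boundedly many configurations of terminals up to isomorphism, so the number of new vertices is bounded. ∎

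## 5. An abstract absorber

The next lemma is the usual correction by local decoders [K1, GKLO]. A *clique* of a family $G$ of $s$-sets is a set all of whose $s$-subsets belong to $G$.

**Lemma 6.** Let $1\le s<q$ and $G\subset\binom Vs$. Suppose every $(s-1)$-set lies in $o(n)$ non-members of $G$. Let $\mu>0$, and let $u(e)=(1+o(1))\mu$ uniformly for $e\in G$. There are weights $w(Q)=(1+o(1))\mu/\binom n{q-s}$ on the $q$-cliques of $G$ such that $\sum_{Q\supset e}w(Q)=u(e)$ for all $e\in G$.

**Proof.** For fixed $j$, each $e\in G$ lies in $(1-o(1))\binom n{j-s}$ cliques of size $j$. The constant weight $\mu/\binom n{q-s}$ therefore leaves an error $o(\mu)$ at each $e$.

Divide this error equally among the $\Theta(n^q)$ cliques of size $q+s$ containing $e$. By (1), inside each such clique we can correct that share without affecting any other $s$-set, changing each weight by $o(\mu n^{-q})$. A given $Q$ takes part in $O(n^s)$ corrections, so its total change is $o(\mu n^{s-q})$. ∎

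Consider a finite set of *tokens*, each lying over a $t$-subset of $V$. The *count vector* of a set of tokens records how many lie over each $t$-set. A *bundle over* a $q$-set $Q$ is a set of tokens with count vector $\chi_Q$.

**Lemma 7.** Let $m\ge n^{1/2}$ be an integer and let $\mu=\Theta(m\log^3n)$. Suppose that over each $t$-set there are at most $m$ *optional* tokens and $(1+o(1))\mu$ *compulsory* tokens. There is a family $\mathcal B$ of bundles such that:

1. every token lies in $O(1)$ members of $\mathcal B$;
2. every set of tokens that contains all compulsory tokens and has count vector in $\Lambda$ is a disjoint union of members of $\mathcal B$.

The family $\mathcal B$ is an analogue of the omni-absorbers of [DP]. The networks below play the role of Montgomery's robust templates [M].

**Proof.** *A sparse generating family.* Put $D=\binom nt$, and let $\mathcal G$ consist of $\lceil D\log^2n\rceil$ independent uniformly random $q$-sets. Whp every $t$-set lies in $O(\log^2n)$ of them.

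Let $p$ be a prime dividing $\kappa$. The space $\Lambda/p\Lambda$ has dimension $D$ and has a basis consisting of vectors $\chi_Q$. A subspace of codimension $j$ misses at least $j$ members of every basis. Averaging over the images of one basis under permutations of $V$, we see that it misses a random $\chi_Q$ with probability at least $j/D$. So the expected codimension of the span of $\mathcal G$ is at most $D(1-1/D)^{|\mathcal G|}=o(1)$.

Fix $\mathcal G$ satisfying the degree bound and spanning $\Lambda/p\Lambda$ for all $p\mid\kappa$. Then
$$\Lambda=\langle\chi_Q:Q\in\mathcal G\rangle+\kappa\Lambda.$$

For each $\tau$ choose a $(q+t)$-set $D_\tau\supset\tau$, so that every $t$-set lies in at most $\log n$ of the chosen sets. Independent uniform choices work whp, since the expected number is $O(1)$. Let $\mathcal Q$ be the multiset with $\kappa$ copies of each member of $\mathcal G$ and $Cm$ copies of each $q$-subset of each $D_\tau$, where $C$ is a large constant. Put $b=\sum_{Q\in\mathcal Q}\chi_Q$, so that $\|b\|_\infty=O(m\log n)$.

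Any $c\in\Lambda$ with $\|c\|_\infty\le2m$ can be written as $\sum_{Q\in\mathcal G}x_Q\chi_Q+\kappa y$, with $0\le x_Q<\kappa$ and $y$ integral. Then $\|y\|_\infty\le3m$. By (2), $c$ is a combination of the members of $\mathcal Q$ with coefficients in $\{0,\pm1\}$. Writing $2\mathcal Q$ for the doubled multiset, we conclude that
$$c+b=\sum_{Q\in\mathcal Q'}\chi_Q\quad\text{for some submultiset }\mathcal Q'\subset2\mathcal Q.\tag{4}$$

*Allocating tokens.* For each $\tau$, take a bounded-degree superconcentrator with $2m+2b(\tau)$ inputs, and fix a $q$-set $Q_\tau$ with $\tau\subset Q_\tau\subset D_\tau$. To every non-input vertex $v$ of this network allocate a bundle $B_v$ of compulsory tokens over $Q_\tau$. Let $z_v$ be the token of $B_v$ over $\tau$. Also allocate $b(\tau)$ compulsory *ballast* tokens over $\tau$.

This requires $O(m\log^2n)=o(\mu)$ tokens over each $t$-set, so all allocations can be disjoint.

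Let $u(\tau)$ be the number of unallocated compulsory tokens over $\tau$. Apply Lemma 6 with $G=\binom Vt$ to $u-m/2$. Round the weights independently to adjacent integers, preserving their means. By Chernoff's inequality, whp each sum changes by less than $m/2$. So we can group the unallocated compulsory tokens into disjoint *fixed* bundles, leaving at most $m$ *spare* tokens over each $\tau$.

Assign the optional, spare and ballast tokens over $\tau$ to distinct inputs $v$ of its network, and denote them by $z_v$. The family $\mathcal B$ consists of:

- the fixed bundles and the bundles $B_v$;
- the bundle $B_v-z_v+z_w$, for each arc $w\to v$ for which $z_w$ is defined;
- one bundle over each member of $2\mathcal Q$, made of tokens $z_v$ at outputs, these bundles being pairwise disjoint.

Property (1) follows from the degree bound on the networks.

*Absorbing.* Let $L$ be a set of tokens as in (2). The count vector $c$ of its optional and spare tokens lies in $\Lambda$ and satisfies $0\le c\le2m$. Choose $\mathcal Q'$ by (4). Use its output bundles and all fixed bundles.

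In the network of $\tau$, exactly $c(\tau)+b(\tau)$ inputs carry tokens of $L$, and the same number of output tokens have been used. Join these inputs to these outputs by disjoint paths. For a non-input vertex $v$, use $B_v$ if $v$ is on no path, and use $B_v-z_v+z_w$ if $w$ is its predecessor on a path. The chosen bundles partition $L$. ∎

## 6. Two probabilistic lemmas

A family of ridges in $V$ is *$\theta$-bounded* if every $(k-1)$-set lies in at most $\theta n$ of its members.

### 6.1 Greedy embedding

The following is a standard random greedy argument (compare [K2]). A *task* consists of:

- a set $W\subset V$ of bounded size and a bounded number $v$ of variables;
- some *claimed* $k$-subsets of $W\cup\{\text{variables}\}$, each containing a variable;
- a set of *allowed* injections from the variables to $V\setminus W$.

The *fixed part* of a claimed set is its intersection with $W$.

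**Lemma 8.** Suppose each task in a list has at least $\pi n^v$ allowed injections. Suppose each $Y\subset V$ with $|Y|<k$ is the fixed part of at most $\theta n^{k-|Y|}$ claimed sets in total. If $\theta\ge n^{-1/2}$ and $\theta=o(\pi^2)$, we can choose an allowed injection for each task so that the images of all claimed sets are distinct and form an $O(\theta/\pi)$-bounded family.

**Proof.** Treat the tasks in order, choosing uniformly among the allowed injections that avoid all earlier images. Stop if the images cease to be $C\theta/\pi$-bounded, where $C=2^{k+2}k!$.

Before stopping, only $O(\theta/\pi)n^v\le\pi n^v/2$ injections are excluded, as one sees by exposing a variable of each claimed set last. So a claimed set with fixed part $Y$ is mapped onto a given ridge containing $Y$ with conditional probability at most $2k!\,n^{|Y|-k}/\pi$.

Fix a $(k-1)$-set $\zeta$. Each task adds $O(1)$ images containing $\zeta$, and the conditional expectations of these increments sum to at most $2^{k+1}k!\,\theta n/\pi$. By Chernoff's inequality for adapted sums, the total exceeds twice this bound with probability $\exp(-\Omega(n^{1/2}))$. A union bound over $\zeta$ shows that whp the process never stops. ∎

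### 6.2 An almost perfect packing

For $A\subset V$, let $h(A)$ be the number of special subsets of $A$. Call $A$ *heavy* if $h(A)>0$. Since each $t$-set lies in $O(1)$ special sets,
$$\text{if }|A|=O(1),\text{ then only }O(1)\text{ vertices }x\text{ satisfy }h(A+x)>h(A).\tag{5}$$

**Lemma 9.** There is $\varepsilon=\varepsilon(k,\ell)\in(0,1/2)$ with the following property. Let $J$ be an $o(1)$-bounded family of ridges, and let $G$ be the family of non-heavy ridges outside $J$. There is a packing, with all ridges of its cells in $G$, such that the members of $G$ carrying an uncovered flag form an $n^{-\varepsilon}$-bounded family.

**Proof.** Apply Lemma 6 to the complement of $J$, with $s=k$ and $u\equiv n/2$. Keep each non-heavy $q$-clique independently with probability equal to its weight. By (5) and Chernoff's inequality, we obtain a family $\mathcal K$ of $q$-cliques of $G$ such that every member of $G$ lies in $n/2\pm n^{2/3}$ of them.

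Put $M=\lceil n^{1/(10dK)}\rceil$. Give each flag a uniform *colour* in $\{0,\dots,d\}$ and a uniform *level* in $\{1,\dots,M\}$, all independently. Call a ridge *extreme* if it carries a flag of level $1$ or $M$. Whp the extreme ridges are $O(1/M)$-bounded.

For $\sigma\in\mathcal K$ and a colour $j$, call $(\sigma,j)$ *good* if the following holds for every $\tau\in\binom\sigma t$:

> Exactly one of the $d+1$ flags over $\tau$ in $\sigma$ has colour $j$, and its level is one more than the level of each of the others.

Let $\mathcal H$ be the $q$-uniform hypergraph on $G\times\{0,\dots,d\}$ with an edge $\{(\rho,j):\rho\subset\sigma\}$ for each good pair. Its codegrees are at most one.

Put $\pi_0=\big(\frac d{(d+1)M}\big)^d$. For a single $\tau$, the displayed condition has probability $(1-1/M)\pi_0$. Given the colour and level of one of its flags, it has probability at most $\pi_0$, with equality if that level is not $1$ or $M$. This holds whether or not the given colour is $j$, because
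$$\Big(\frac d{d+1}\Big)^d=d\cdot\frac1{d+1}\Big(\frac d{d+1}\Big)^{d-1}.$$

Different $\tau$ involve different flags. Moreover, given the labels on $\rho$, the goodness of $(\sigma,j)$ is independent for different $\sigma\supset\rho$. Put
$$\Delta=(1+1/M)\pi_0^Kn/2=\Theta(n^{9/10}).$$
Whp all degrees in $\mathcal H$ are at most $\Delta$, and $(\rho,j)$ has degree $(1-O(1/M))\Delta$ whenever $\rho$ is not extreme. Fix labels with these properties.

For a non-heavy $(k-1)$-set $\zeta$, let $U_\zeta$ be the set of vertices $(\rho,j)$ with $\rho\supset\zeta$, and put $\omega_\zeta(e)=|e\cap U_\zeta|\le2$. Then $|U_\zeta|=\Theta(n)$ and
$$\omega_\zeta(\mathcal H)\ge\big(|U_\zeta|-O(n/M)\big)\Delta\ge2\Delta^{3/2}.$$
By [EGJ], some matching misses only $O(n/M+n\Delta^{-\varepsilon_0})$ vertices of each $U_\zeta$. This is at most $n^{1-\varepsilon}$ for a suitable $\varepsilon$. Heavy $(k-1)$-sets lie in no member of $G$.

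Turn each matching edge $(\sigma,j)$ into the cell on $\sigma$ that covers its flags of colour $j$. A flag of colour $j$ on $\rho$ is covered exactly once if $(\rho,j)$ is matched, and otherwise not at all. Levels decrease along arcs, so these cells form a packing. ∎

## 7. Proof of Theorem 3

Take $\varepsilon$ from Lemma 9, and put $p=n^{-\varepsilon/(4q^2)}$. Say that a ridge $\rho$ of a $q$-set $\sigma$ is *light in* $\sigma$ if $h(\rho)<h(\sigma)$. By (5), a ridge is light in only $O(1)$ sets.

### Stage 1: Random marks

Independently for each ridge $\rho$, assign at most one mark:

- the mark $\sigma$, with probability $p$, for each $\sigma$ in which $\rho$ is light;
- the mark *shared*, with probability $p$;
- the mark *reserve*, with probability $p$;
- the mark *hub*, with probability $p\log^3n$.

For a non-apex flag $(\tau,\rho)$, write $a=a(\tau)$ and define
$$Y=\begin{cases}\{y\in\rho:h(\rho-y)<h(\rho)\}&\text{if }\rho\text{ is heavy},\\ \tau&\text{otherwise},\end{cases}\qquad Z=\rho\setminus(\tau\cup Y).$$
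In the heavy case $|Y|\ge t+1$. Call $x\notin\rho+a$ *suitable* for $(\tau,\rho)$ if the following hold.

- **(S1)** $h(\rho+a+x)=h(\rho+a)$.
- **(S2)** For each $y\in Y$, the ridge $\rho+x-y$ is marked reserve.
- **(S3)** For each $z\in Z$, put $\sigma_z=\rho+a+x-z$. The ridges $\sigma_z-y$ with $y\in\tau+a$ are marked $\sigma_z$. Those with $y\in\rho\setminus(\tau+z)$ are marked shared.

By (5), all but $O(1)$ vertices satisfy (S1). Each ridge in (S2) and (S3) is obtained from $\rho+a+x$ by deleting two vertices of $\rho+a$. The deleted pairs are:

- $\{a,y\}$ with $y\in Y$, for the mark reserve;
- $\{z,y\}$ with $z\in Z$ and $y\in\tau+a$, for the mark $\sigma_z$;
- $\{z,y\}$ with $z\in Z$ and $y\in\rho\setminus\tau$, for the mark shared.

No pair is asked for two different marks. The marks $\sigma_z$ are available because $\tau+a$ is special. Thus each $x$ satisfying (S1) is suitable with probability at least $p^{q^2}$, independently for different $x$.

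By Chernoff's inequality, we can fix the marks so that the following hold.

- **(M1)** The marked ridges are $O(p\log^3n)$-bounded.
- **(M2)** Each $t$-set lies in at most $m$ ridges with a mark other than hub, for some $m=\Theta(pn^d)$. It lies in $(1+o(1))\mu$ non-heavy hub ridges, where $\mu=p\binom nd\log^3n$.
- **(M3)** Each non-apex flag has at least $p^{q^2}n/2$ suitable vertices.

### Stage 2: Cone cells

Select every $q$-set $\sigma$ such that all its light ridges are marked $\sigma$ or shared, and at least $t+1$ of them are marked $\sigma$. Call the ridges marked $\sigma$ its *private* ridges.

Make $\sigma$ into a *cone cell* as follows. For $\tau\in\binom\sigma t$, cover $(\tau,\sigma-a(\tau))$ if $a(\tau)\in\sigma$. Otherwise cover a flag over $\tau$ on a private ridge. One exists, since only $t$ ridges of $\sigma$ fail to contain $\tau$.

Cone cells cover only non-apex flags on their light ridges. They cover no flag twice. Indeed, a flag on a ridge marked $\sigma$ can be covered only by $\sigma$, and a flag $(\tau,\rho)$ on a shared ridge can be covered only by $\rho+a(\tau)$.

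If $x$ is suitable for $(\tau,\rho)$ and $z\in Z$, then by (S1) and (S3),
$$\sigma_z\text{ is a cone cell, and it covers }(\tau,\rho+x-z).\tag{6}$$

### Stage 3: The absorber

Take as optional tokens the flags on non-heavy ridges with a mark other than hub. Take as compulsory tokens the flags on non-heavy hub ridges, together with second copies of $g(\tau)$ of these flags over each $\tau$. By (M2), Lemma 7 gives a family $\mathcal B$ of bundles.

For each bundle take the switch of Lemma 5 with its flags as terminals. Embed all the switches using Lemma 8. The variables are the new vertices, and we claim every ridge of a cell of either state that contains a variable. An injection is allowed if no claimed ridge becomes marked or heavy.

By Lemma 5(2), each fixed part lies in a terminal ridge, which is marked and non-heavy. By (M1) and (5), almost all injections are allowed. Each ridge is a terminal ridge of $O(1)$ switches, so (M1) also gives the hypothesis on fixed parts with $\theta=\Theta(p\log^3n)$.

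Thus the claimed ridges are distinct, unmarked, non-heavy and $o(1)$-bounded. Set every switch to off.

Call a ridge *main* if it is non-heavy, unmarked and not owned by a switch. Every ridge of a switch cell is owned by that switch, is one of its terminal ridges, or is main.

### Stage 4: The bulk

Apply Lemma 9 with $J$ the family of marked or owned ridges. We obtain a packing of *bulk cells*, all of whose ridges are main. The main ridges carrying an uncovered flag are $n^{-\varepsilon}$-bounded.

### Stage 5: Patches

Create a task for each uncovered non-apex flag $(\tau,\rho)$ such that $\rho$ is main or heavy. The task has one variable $x$, whose allowed values are the suitable vertices. It claims the ridges $\rho+x-y$ for $y\in Y$.

A given $(k-1)$-set is the fixed part of $O(n^{1-\varepsilon})$ claimed sets from tasks on main ridges. By (5) and the definition of $Y$, it is the fixed part of $O(1)$ claimed sets from tasks on heavy ridges. By (M3), Lemma 8 applies with $\theta=\Theta(n^{-\varepsilon})$ and $\pi=n^{-\varepsilon/4}/2$. So we can choose all the vertices $x$ with distinct claimed ridges.

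For each task define a cell on $\sigma=\rho+x$, called a *patch*. Its *private* ridges are its claimed ridges, all of which are marked reserve. It covers its *target* $(\tau,\rho)$. For $\tau'\ne\tau$ it covers:

- $(\tau',\sigma-a(\tau'))$, if $a(\tau')\in\sigma$;
- $(\tau',\sigma-y)$ for some $y\in Y\setminus\tau'$, otherwise.

In the first case $a(\tau')\in Y$, by (S1). In the second case $y$ exists, because $Y=\tau$ or $|Y|>t$. So every non-target flag covered by a patch is a non-apex flag on one of its private ridges.

Insert the patches in decreasing order of $h(\rho)$, discarding any patch whose target is already covered.

No flag is covered twice in this process. To see this, consider a flag on a private ridge of a patch with target on $\rho$. It is not covered in Stages 2–4, and another patch could cover it only as a target. In that case its ridge is heavy, since it is not main. Then $\rho$ is heavy too, and the private ridge has smaller $h$ than $\rho$. So the other patch comes later, and is discarded if the flag has been covered.

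### Stage 6: Absorption

Every uncovered non-apex flag is now a token, and no flag on a non-heavy hub ridge has been covered. No apex flag is covered, and no flag is covered twice.

Let $L$ consist of the uncovered non-apex flags and the second copies from Stage 3. It contains all compulsory tokens, and its count vector is
$$\lambda\mathbf 1+g-\sum_\sigma\chi_\sigma\in\Lambda,$$
where the sum is over the present cells. By Lemma 7, $L$ is a disjoint union of members of $\mathcal B$. Turn the corresponding switches on.

Every non-apex flag is now covered once, except that $g(\tau)$ flags over each $\tau$ are covered twice. No apex flag is covered. Each cell containing $\tau$ covers exactly one flag over $\tau$, so $\tau$ lies in $\lambda+g(\tau)$ cells.

### Acyclicity

Call $(\tau,\rho)$ a *cone flag* if it is covered by a cell on $\rho+a(\tau)$. Call a flag *stray* if it is covered by a cone cell or a patch, and is neither a cone flag nor the target of that patch. A stray flag lies on a private ridge of its cell.

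**Claim.** Let $\sigma,\sigma'$ be different cells, each a cone cell or a patch. If a private ridge $e$ of $\sigma$ lies in $\sigma'$, then $h(\sigma')<h(\sigma)$.

*Proof.* Every light ridge of $\sigma'$ is shared or private to $\sigma'$. The ridge $e$ is neither, so $h(\sigma')=h(e)$. If $\sigma$ is heavy, its private ridges are light in it, and the claim follows.

Otherwise $h(\sigma')=h(e)=0$. Then both cells are patches with targets on main ridges, and $e$ is marked reserve. But the non-private ridges of such a patch are its unmarked target ridge and ridges with marks $\sigma_z$. So $e$ would be private to $\sigma'$ as well, a contradiction. ∎

Partition the flags into the following layers. We check that no arc leads to a later layer and that no layer contains a cycle.

1. **Apex flags.** These are uncovered, so they are sinks.

2. **Cone flags.** These depend only on apex flags.

3. **Targets on main ridges.** Here $Z=\rho\setminus\tau$, so by (6) they depend only on cone flags.

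4. **Flags covered by bulk cells.** These depend only on flags on main ridges, which make up layers 3 and 4. The bulk packing is acyclic.

5. **Flags covered by a switch that is on, and reachable within it from its terminals.** This includes the terminals. By Lemma 5(3), arcs from this layer lead only to flags on main ridges, or to flags of this layer on ridges owned by the same switch. A cycle would therefore lie within one switch, which is impossible. This argument also applies to terminals that are covered twice.

6. **Targets of inserted patches on heavy ridges.** Such a target $(\tau,\rho)$ depends on the cone flags in (6), and on the flags $(\tau,\rho+x-y)$ with $y\in Y\setminus\tau$. A flag of the latter kind lies on a private ridge of the patch and is not covered by that patch. It is therefore a terminal in layer 5, or a target in layer 6 on a ridge with smaller $h$. So there is no cycle.

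7. **Stray flags.** Cone cells and patches contain no owned ridge, so stray flags depend only on layers 1–7. By the Claim, the value of $h$ on the covering cell strictly increases along every arc between stray flags. So there is no cycle.

8. **The remaining flags covered by switches.** These lie on owned ridges. An owned ridge lies only in cells of its own switch, and each switch is acyclic in either state.

The whole family is therefore acyclic. This proves Theorem 3, and with it Theorem 1 and Corollary 2. ∎

## References

[AM] A. Abu-Fraiha and R. Meshulam, *Betti numbers of complexes with highly connected links*, arXiv:1703.05562.

[B] J. L. Blanchard, *A construction for Steiner 3-designs*, J. Combin. Theory Ser. A 71 (1995).

[CEFN] T. Church, J. Ellenberg, B. Farb and R. Nagpal, *FI-modules over Noetherian rings*, Geom. Topol. 18 (2014).

[DP] M. Delcourt and L. Postle, *Refined absorption: a new proof of the existence conjecture*, arXiv:2402.17855.

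[EGJ] S. Ehard, S. Glock and F. Joos, *Pseudorandom hypergraph matchings*, Combin. Probab. Comput. 29 (2020); arXiv:1907.09946.

[F] R. Forman, *Morse theory for cell complexes*, Adv. Math. 134 (1998).

[GJ] J. E. Graver and W. B. Jurkat, *The module structure of integral designs*, J. Combin. Theory Ser. A 15 (1973).

[GKLO] S. Glock, D. Kühn, A. Lo and D. Osthus, *The existence of designs via iterative absorption: hypergraph F-designs for arbitrary F*, Mem. Amer. Math. Soc. 284 (2023).

[HK] M. Hino and S. Kanazawa, *Asymptotic behavior of lifetime sums for random simplicial complex processes*, arXiv:1802.00548.

[K1] P. Keevash, *The existence of designs*, arXiv:1401.3665.

[K2] P. Keevash, *A short proof of the existence of designs*, arXiv:2411.18291.

[KRU] S. Kudekar, T. Richardson and R. Urbanke, *Threshold saturation via spatial coupling*, IEEE Trans. Inform. Theory 57 (2011).

[L] A. Lew, *An eigenvalue interlacing approach to Garland's method*, arXiv:2508.17279.

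[M] R. Montgomery, *Spanning trees in random graphs*, Adv. Math. 356 (2019).

[P] N. Pippenger, *Superconcentrators*, SIAM J. Comput. 6 (1977).

[TY] N. Terai and K. Yoshida, *Buchsbaum Stanley–Reisner rings with minimal multiplicity*, arXiv:math/0312470.

[W1] R. M. Wilson, *The necessary conditions for t-designs are sufficient for something*, Utilitas Math. 4 (1973).

[W2] R. M. Wilson, *Constructions and uses of pairwise balanced designs*, Math. Centre Tracts 55 (1974).
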